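# Quantum interference in a multiwalled carbon nanotube at arbitrary transverse magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak localization correction and the correlation of the conductance fluctuations of a diffusive multiwalled nanotube without expanding in the transverse field $B$. For any number of shells, any intershell tunneling and any strength of Nyquist noise, the magnetoconductance is a positive superposition of inverted Gaussians in $B$. At high field the logarithm is accompanied by a term $B^{-1/3}$, whose coefficient depends on neither tunneling nor temperature. The correlation of the fluctuations decays as $\ln\Delta B/\Delta B$, with a prefactor fixed by the weak localization slope and the tube length. Both laws originate in the two lines along which the field is tangent to the wall.

---

A multiwalled carbon nanotube (CN) [1] is a stack of two-dimensional (2D) conductors, rolled to a radius $R$ that can be comparable to both the phase coherence length $L_\phi$ and the magnetic length $L_B=\sqrt{\hbar/eB}$. Langer *et al.* [2] measured an individual CN in a transverse field. They interpreted its conductance by the weak localization (WL) and universal conductance fluctuations (UCF) of independent flat sheets, with the field entering through a fitted saturation temperature. On a cylinder, however, the normal component of the field varies around the circumference and changes sign twice.

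Later measurements were fitted with one-dimensional formulas, and the dephasing was attributed to the Nyquist noise of the other electrons [3,4]. The shells were also found to exchange current [5]. Existing treatments of tubes include the field through an effective dephasing rate proportional to $B^2$ [6,7]. The closest work to ours is that of Mel'nikov, Mironov and Sharov [8] on a plane in a modulated field. They treat weak fields perturbatively, and strong fields by inserting the local field into the planar formula of Hikami, Larkin and Nagaoka (HLN) [9]. They point out that this local approximation fails near the zeros of the field, and they neglect those regions. Nyquist dephasing on a hollow cylinder has been studied for an axial field [10].

In this letter we obtain three results that, to our knowledge, are new. The first, Eq. (4), constrains the magnetoconductance (MC) at every field, with tunneling and Nyquist noise included to all orders. The second, Eq. (7), is the high-field law of the same system, including a curvature term absent from the approximations above. The third, Eq. (18), relates the tail of the UCF correlation to the WL slope without adjustable parameters. For this tail the local approximation is wrong at leading order, by a factor of three.

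We consider $n$ coaxial shells of radii $R_j$ that carry the current in parallel over a length $L$. They have the same diffusion constant $D$ and sheet conductivity $\sigma$. The mean free path is short compared with $R_j$ and $L_B$, and intervalley scattering is strong. Spin-orbit, Zeeman and band-structure effects are omitted. We take $L\gg L_\phi$ and neglect the ends, so a trace means $L$ times the trace per unit length of an infinite tube. In the gauge $\mathbf A=By\,\hat{\mathbf z}$, with $y=R_j\cos\theta$, the Cooperon evolves with

$$
H=\bigoplus_{j=1}^n D\Big[-R_j^{-2}\partial_\theta^2+\big(-i\partial_z-2eBy/\hbar\big)^2\Big]+W. \tag{1}
$$

The operator $W$ has the quadratic form $\int d\theta\,dz\sum_j\big(R_j|\Psi_j|^2/\tau_j+\Lambda_j|\Psi_j-\Psi_{j+1}|^2\big)$. The rates $1/\tau_j>0$ describe ordinary dephasing, and $\Lambda_j\ge0$ describes tunneling, with $\Lambda_n=0$. Hence $0<W_-\le W\le W_+$ for two constants $W_\pm$. Groups of shells with no tunneling between them are treated separately.

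The trace ${\rm Tr}\,e^{-tH}$ is a sum over Brownian loops $\mathbf r(s)$ with radial jumps. Each loop has a positive weight and a phase $\varphi=(2eB/\hbar)\int y\,dz$. Nyquist noise multiplies the weight by $e^{-\mathcal N}$, where [10,11]

$$
\mathcal N=\kappa\int_0^t ds\,\mathcal R\big(\mathbf r(s),\mathbf r(t-s)\big),\qquad \kappa=e^2k_BT/\hbar^2 .
$$

Here $\mathcal R$ is the resistance between two points. In terms of the classical diffusion propagator $P_s$ and a cutoff $s_0\sim\hbar/k_BT$,

$$
\mathcal R(\mathbf r,\mathbf r')=\frac D\sigma\int_{s_0}^\infty ds\,\big[P_s(\mathbf r,\mathbf r)+P_s(\mathbf r',\mathbf r')-2P_s(\mathbf r,\mathbf r')\big]. \tag{2}
$$

We call the resulting sum over loops $Z_B(t)$. The WL correction is [12]

$$
\delta G(B)=-\frac{2e^2D}{\pi\hbar L^2}\int_0^\infty dt\Big[Z_B(t)-\frac{\mathcal A\,e^{-t/\tau}}{4\pi Dt}\Big], \tag{3}
$$

where $\mathcal A$ is the total area and the subtraction cuts off the logarithm at the elastic time $\tau$. Equations (1)–(3) define the model, and we make no further approximation to it.

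Our first result is that there is a positive measure $\rho$ such that

$$
\Delta G(B)\equiv\delta G(B)-\delta G(0)=\int_0^\infty\rho(da)\,\big(1-e^{-aB^2}\big). \tag{4}
$$

The MC therefore increases with $|B|$, and its successive derivatives with respect to $B^2$ alternate in sign. In particular $\Delta G/B^2$ decreases. An averaged MC that violates one of these inequalities cannot be fitted by any choice of radii, tunneling rates or dephasing.

For a single sheet without noise, Eq. (4) follows from the Gaussian integration over $z$ used by Leschke, Ruder and Warzel [13]. The difficulty is that the noise makes the distribution of $z$ non-Gaussian. We now show that it remains a mixture of Gaussians, a device known from other problems [14].

Let $\xi=(j,\theta)$. The propagator factorizes as $P_s=(4\pi Ds)^{-1/2}e^{-(z-z')^2/4Ds}q_s(\xi,\xi')$. The transverse kernel $q_s$ is positive and tends exponentially to a constant. Equation (2) thus has the form

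$$
\mathcal R=\mathcal R_0(\xi,\xi')+\int_0^\infty\mu_{\xi\xi'}(d\beta)\big[1-e^{-\beta(z-z')^2}\big],\qquad \mu_{\xi\xi'}\ge0 .
$$

Both $\mathcal R_0\ge0$ and $\int\beta\,\mu_{\xi\xi'}(d\beta)$ are bounded, so $\mathcal R\le C[1+(z-z')^2]$. Throughout, $C$ denotes a positive constant whose value may change.

This form makes $\mathcal R$ a Bernstein function of $(z-z')^2$. The exponential of minus a Bernstein function is completely monotone, that is, it is the Laplace transform of a positive measure [15]. For every $\epsilon>0$, $e^{-\epsilon\mathcal R}$ is therefore a positive superposition of the functions $e^{-\beta(z-z')^2}$.

Fix $t$ and the transverse path $\xi(s)$. Then $z(s)$ is an independent Brownian bridge and $\varphi$ is linear in it. Replacing $\mathcal N$ by a Riemann sum turns $e^{-\mathcal N}$ into a positive superposition of the weights $\exp\{-\sum_i\beta_i[z(s_i)-z(t-s_i)]^2\}$. Each of these turns the bridge measure into a positive multiple of a centered Gaussian measure. Under that measure $e^{i\varphi}$ averages to $e^{-aB^2}$ for some $a\ge0$.

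The discretized average is thus completely monotone in $B^2$. It converges to the exact average by bounded convergence, and complete monotonicity survives pointwise limits [15]. Summing over $\xi(s)$ gives $Z_B(t)=\int\rho_t(da)\,e^{-aB^2}$ with $\rho_t\ge0$. Integration over $t$ yields Eq. (4).

Explicit expressions follow for one shell with $\kappa=0$. We measure lengths in units of $R$ and times in units of $R^2/D$, and put $b=2eBR^2/\hbar$ and $\gamma=R^2/L_\phi^2$. Let $p_b(t)$ be $4\pi t$ times the return amplitude without dephasing, averaged around the tube. Integration over the axial momentum gives

$$
p_b(t)=\sum_{\nu=-\infty}^{\infty}e^{-\pi^2\nu^2/t}\;\mathbb E_\nu\exp\!\big[-b^2t\,\big(\langle\cos^2\theta\rangle-\langle\cos\theta\rangle^2\big)\big]. \tag{5}
$$

Here $\mathbb E_\nu$ averages over loops $\theta(s)$ of winding number $\nu$ with a uniform starting point. The brackets $\langle\cdot\rangle$ average over one or several independent uniform times along the loop. The MC equals $(2e^2/h)(R/L)\,M$, with

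$$
M=\int_0^\infty\frac{dt}t\,e^{-\gamma t}(p_0-p_b)=\frac1\pi\int_{-\infty}^\infty dk\;\partial_\gamma\ln\frac{\mathcal D_0-2}{\mathcal D_b-2}. \tag{6}
$$

In the second form $\mathcal D_b$ is the trace of the transfer matrix of $\Psi''=[\gamma+(k-b\cos\theta)^2]\Psi$ over one turn. It follows from the standard factorization of $\mathcal D_b-2$ over the periodic eigenvalues [16].

Jensen's inequality applied to Eq. (5) gives $p_b\ge e^{-b^2t/2}p_0$. The usual prescription $\gamma\to\gamma+b^2/2$ [7,8] therefore overestimates the MC at every field. By the next result, it gives twice the correct logarithmic slope at high field.

Our second result concerns the full system, with tunneling and noise. Put $G_j=(2e^2/h)R_j/L$ and $b_j=2eBR_j^2/\hbar$, and let $\psi$ be the digamma function. As $B\to\infty$ with the other parameters fixed,

$$
\boxed{\;\delta G(B)=\sum_{j=1}^nG_j\Big[\ln\frac{2eBD\tau}{\hbar}+\psi(\tfrac12)+c\,b_j^{-1/3}\Big]+O\Big(\frac{\ln B}B\Big)\;} \tag{7}
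$$

Dephasing and tunneling affect only the remainder. To specify the pure number $c$, let $\eta(s)$ be a Brownian bridge on $[0,1]$ with increments of variance $2|s-s'|(1-|s-s'|)$, shifted so that $\langle\eta\rangle=0$. Put $m_k=\langle\eta^k\rangle$ and $Q=m_4-m_2^2-m_3^2/m_2$. Then

$$
c=\frac{\Gamma(2/3)}{4^{1/3}\sqrt\pi}\;\mathbb E\big[Q^{1/3}m_2^{-1/2}\big],\qquad 0<c\le\frac{\Gamma(2/3)}{48^{1/3}}<0.373 . \tag{8}
$$

We derive Eq. (7) first for one shell, and then add the tunneling and the noise. Some properties of $\eta$ are needed. Its range $\ell=\max\eta-\min\eta$ has a Gaussian tail. Its Fourier modes are independent and Gaussian, which gives

$$
\mathbb E\,e^{-x^2m_2}=x/\sinh x. \tag{9}
$$

All positive and negative moments of $m_2$ are thus finite. The product $m_2Q$ is the Gram determinant of $1,\eta,\eta^2$, so

$$
m_2Q=\tfrac16\langle V^2\rangle,\qquad V=(\eta_1-\eta_2)(\eta_2-\eta_3)(\eta_3-\eta_1),
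$$

where subscripts label independent times. It follows that $0<Q\le m_4\le\ell^2m_2$. Since $\ln\langle V^2\rangle\ge\langle\ln V^2\rangle$ and the factors of $V$ are Gaussian, $\ln Q$ has a finite second moment.

Let $\lambda_1\ge\lambda_2$ be the eigenvalues of the covariance matrix $S$ of $(\cos\theta,\sin\theta)$ along a loop. Changing the starting point rotates $S$. We may therefore replace the last exponential in Eq. (5) by $f(b^2t\lambda_1,b^2t\lambda_2)$, where

$$
f(u,v)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-u\cos^2\alpha-v\sin^2\alpha}.
$$

This function decreases in both arguments, and $f(u,v)\le g(u)\equiv f(u,0)\le C\min(1,u^{-1/2})$. Relative changes of $u$ and $v$ by at most $\delta\le\frac12$ change $f$ by at most $C\delta\,g(u/4)$, because $Xe^{-X/2}\le Ce^{-X/4}$ for $X\ge0$.

The Gram determinant of $1,\cos\theta,\sin\theta$ is expressed through the area of an inscribed triangle. With $\theta_{ik}=\theta_i-\theta_k$, this gives

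$$
{\rm tr}\,S=2\Big\langle\sin^2\frac{\theta_{12}}2\Big\rangle,\qquad
\det S=\frac83\Big\langle\sin^2\frac{\theta_{12}}2\,\sin^2\frac{\theta_{23}}2\,\sin^2\frac{\theta_{31}}2\Big\rangle. \tag{10}
$$

For $\nu=0$ we have $\theta=\text{const}+\sqrt t\,\eta$. Call such a loop small if $t\ell^2$ is below a small fixed constant. On small loops, Eq. (10) gives ${\rm tr}\,S=tm_2$ and $\det S=t^3m_2Q/4$, each up to a factor $1+O(t\ell^2)$. Moreover $\lambda_2/\lambda_1\le4\det S/({\rm tr}\,S)^2=O(t\ell^2)$. Hence $\lambda_1=tm_2$ and $\lambda_2=t^2Q/4$, up to factors of the same form.

This leads us to define

$$
\hat p_b(t)=\mathbb E\,f(u,v),\qquad u=b^2t^2m_2,\qquad v=b^2t^3Q/4 .
$$

We claim that

$$
|p_b(t)-\hat p_b(t)|\le C\min(t,1/b)\qquad(t\le1\le b). \tag{11}
$$

The small loops contribute at most $Ct\,\mathbb E[\ell^2g(u/4)]$ to the difference, which obeys this bound. All other loops have total weight at most $Ce^{-1/Ct}$. By the Cauchy–Schwarz inequality they contribute at most $Ce^{-1/Ct}/bt$ to $\hat p_b$. Since $\lambda_1\ge\frac12{\rm tr}\,S$, they contribute at most $Ce^{-1/Ct}(I/t)^{1/2}/b$ to $p_b$, where

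$$
I=\sum_\nu e^{-\pi^2\nu^2/t}\,\mathbb E_\nu[1/{\rm tr}\,S].
$$

To bound $I$, choose four times and put $Y=\sum_{i=1}^3\sin^2(\theta_{i4}/2)$. Then $\langle Y\rangle=\frac32{\rm tr}\,S$, so $1/{\rm tr}\,S\le\frac32\langle1/Y\rangle$. The joint weight of the three angles $\theta_{i4}$ is $\sqrt{4\pi t}$ times a product of four heat kernels on the circle. It is at most $Ct^{-3/2}\prod_i\delta_i^{-1/2}$, where $t\delta_i$ are the cyclic gaps between the times. This product is integrable over the times, and $1/Y$ is integrable over the three angles. Thus $I\le Ct^{-3/2}$, which proves Eq. (11).

For all $t$ we have $\hat p_b\le C\min(1,1/bt)$. Also $p_b(t)/t$ decreases with $t$, being proportional to a heat trace. Together with Eq. (11) this gives

$$
p_b(t)\le C\min(1,1/bt)\quad(t\le1),\qquad p_b(t)\le Ct/b\quad(t\ge1). \tag{12}
$$

For one shell, Eq. (3) reads

$$
\delta G/G_1=\int_0^\infty\frac{dt}t\,\big[e^{-t/\tau'}-e^{-\gamma t}p_b(t)\big],\qquad \tau'=D\tau/R^2 .
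$$

By Eqs. (11) and (12), replacing $p_b$ by $\hat p_b$ costs $O(\ln b/b)$. We then split $f=g-(g-f)$.

By Eq. (9), $\mathbb E\,g(u)$ is the average over $\alpha$ of $\omega t/\sinh\omega t$, with $\omega=b|\cos\alpha|$. This part is exactly the local approximation. Its time integral is the HLN expression $\ln(2\omega\tau')+\psi(\frac12+\gamma/2\omega)$. The average of $\ln|\cos\alpha|$ is $-\ln2$, and $0\le\psi(\frac12+x)-\psi(\frac12)\le C\ln(1+x)$. The local part is therefore $\ln(b\tau')+\psi(\frac12)+O(\ln b/b)$.

For the other part we use, uniformly in $u>0$ and $v\ge0$,

$$
g(u)-f(u,v)=\frac1\pi\int_{-1}^1dx\,e^{-ux^2}\,\frac{1-e^{-v(1-x^2)}}{\sqrt{1-x^2}}
=\frac{1-e^{-v}}{\sqrt{\pi u}}+O\Big(\frac{\min(1,v)}{u^{3/2}}\Big). \tag{13}
$$

Indeed, for $|x|\le\frac12$ the fraction in the integrand differs from $1-e^{-v}$ by at most $Cx^2\min(1,v)$. The region $|x|>\frac12$ contributes at most $Cu^{-3/2}\min(1,v)$, both to this integral and to the Gaussian integral that replaces it.

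For $t>1/b$ the remainder in Eq. (13) has mean $O(1/b)$, and it contributes $O(\ln b/b)$ after integration with $e^{-\gamma t}dt/t$. For $t<1/b$ the left side and the main term have means $O(b^2t^3)$ and $O(bt^2)$, and each contributes $O(1/b)$. Dropping $e^{-\gamma t}$ from the main term costs at most

$$
\frac Cb\int_0^\infty\frac{dt}{t^2}\min(1,t)\min(1,b^2t^3)=O(\ln b/b).
$$

Since $\int_0^\infty dt\,t^{-2}(1-e^{-at^3})=\Gamma(2/3)\,a^{1/3}$, what remains is

$$
\mathbb E\bigg[\frac1{b\sqrt{\pi m_2}}\int_0^\infty\frac{dt}{t^2}\Big(1-e^{-b^2Qt^3/4}\Big)\bigg]=c\,b^{-1/3}. \tag{14}
$$

This proves Eq. (7) for one shell. The dominant times in Eq. (14) are $t\sim b^{-2/3}$. They correspond to loops within a distance $(RL_B^2)^{1/3}$ of the two lines where the field is tangent to the wall. These loops enclose flux through the gradient of the normal field, which is the situation described by Montgomery's operator [17].

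We now restore physical units and the tunneling. Let $Z^0(t)$ be the trace for $W=0$. The min-max principle, applied at each axial momentum $k$, gives

$$
e^{-W_+t}Z^0(t)\le{\rm Tr}\,e^{-tH}\le e^{-W_-t}Z^0(t). \tag{15}
$$

The two bounds differ by at most $(W_+-W_-)\,t\,e^{-W_-t}Z^0(t)$. Since $tZ^0$ is a sum of the functions $p_{b_j}$ with constant coefficients, Eq. (12) shows that the integral of this difference is $O(\ln B/B)$. Equation (7) thus holds with tunneling. The same estimate gives ${\rm Tr}\,H^{-2}=O(\ln B/B)$.

To include the noise we fold the loop at time $t/2$, as in Ref. [11]. It becomes a pair of particles that start together and end together. Their amplitude $X(\mathbf r,\mathbf r')$ evolves with $\mathcal H+U$, where $\mathcal HX=HX+XH$ and $U$ multiplies by $2\kappa\mathcal R\ge0$. With $\mathbb 1=\delta(\mathbf r-\mathbf r')$, we have $Z_B(t)=\langle\mathbb 1|e^{-t(\mathcal H+U)/2}|\mathbb 1\rangle$. The noise therefore lowers $\int Z_B\,dt$ by

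$$
2\,\langle\mathbb 1|\,\mathcal H^{-1}-(\mathcal H+U)^{-1}|\mathbb 1\rangle .
$$

This difference is understood as a limit, with $\mathbb 1$ replaced by the kernel of $e^{-\epsilon H}$ and $\epsilon\to0$. For positive operators,

$$
0\le\mathcal H^{-1}-(\mathcal H+U)^{-1}\le\mathcal H^{-1}U\mathcal H^{-1}.
$$

Also $\mathcal H^{-1}\mathbb 1=\mathcal G/2$, where $\mathcal G=H^{-1}$. At every field the reduction thus lies between zero and

$$
\kappa\iint\mathcal R\,|\mathcal G|^2\le C\iint\big[1+(z-z')^2\big]\,|\mathcal G(\mathbf r,\mathbf r')|^2. \tag{16}
$$

The first term on the right is ${\rm Tr}\,H^{-2}$. By Parseval's identity, the second is the squared Hilbert–Schmidt norm of $\partial_k\mathcal G=-2D\,\mathcal G\Pi\mathcal G$, where $\Pi=k-2eBy/\hbar$. From $D\Pi^2\le H$ we obtain $\|\mathcal G\Pi\|^2\le1/(DW_-)$. The second term is therefore at most $(4D/W_-)\,{\rm Tr}\,H^{-2}$. The noise changes $\delta G$ by $O(\ln B/B)$, and Eq. (7) is established.

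It remains to bound $c$. It is positive because $Q>0$. By Jensen's inequality, the average in Eq. (8) is at most $(\mathbb E[Qm_2^{-3/2}])^{1/3}$, and this last average can be evaluated exactly. With the weight $e^{-x^2m_2}$, the loop $\eta$ is still Gaussian, with covariance

$$
J(s)=\frac{\cosh[x(1-2s)]}{2x\sinh x}-\frac1{2x^2},\qquad\langle J\rangle=0 .
$$

By Wick's theorem, the weighted means of $m_4-m_2^2$ and $m_3^2$ are $2J(0)^2-2\langle J^2\rangle$ and $6\langle J^3\rangle$. Writing $m_2^{-3/2}$ and $m_2^{-5/2}$ as Gaussian integrals over $x$, we find

$$
\begin{aligned}
\mathbb E[Qm_2^{-3/2}]&=\int_{-\infty}^\infty\frac{dx}{\sqrt\pi}\,\frac x{\sinh x}\Big[4x^2\big(J(0)^2-\langle J^2\rangle\big)-8x^4\langle J^3\rangle\Big]\\
&=\int_{-\infty}^\infty\frac{dx}{\sqrt\pi}\,\frac x{\sinh x}\Big[\frac23+\frac1{\sinh^2x}-\frac{\coth x}x\Big]=\frac{\pi^{3/2}}{12}.
\end{aligned}
$$

In the last step, the integrand is $x/(6\sinh x)$ plus the derivative of $(1-x\coth x)/(2\sinh x)$, and $\int x\,dx/\sinh x=\pi^2/2$. This gives the upper bound in Eq. (8).

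Equation (7) changes the way in which lengths are extracted from data. In Ref. [2], the temperature $T_c$ at which the extrapolated $\ln T$ line reaches the saturation value was identified with $L_{in}(T_c)\approx L_B$, where $L_{in}$ is the inelastic length. For shells of nearly equal radius, equating $\ln(D\tau/L_{in}^2)$ with the bracket in Eq. (7) gives instead

$$
L_{in}(T_c)\simeq\big[2e^{\psi(1/2)}\big]^{-1/2}L_B\,e^{-cb^{-1/3}/2}\;\longrightarrow\;1.89\,L_B .
$$

That sample had $R\approx10$ nm, so $b\approx4.3$ at 14 T. For such a value the asymptotic law is only indicative, and Eq. (6) is the appropriate single-shell expression.

We now turn to the fluctuations, for which we describe dephasing by the rates $1/\tau_j$ alone. In a long diffusive conductor, the covariance of the conductances at $B_1$ and $B_2$ is $F(B_1-B_2)+F(B_1+B_2)$ [12,18], where

$$
F(\Delta B)=\Big(\frac{2e^2}h\Big)^2\frac{D^2}{L^4}\int_0^\infty dt\,w(t)\,Z_{\Delta B/2}(t). \tag{17}
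$$

Thermal smearing enters through $w(t)=4\int_0^t\chi(s)\,ds+2t\chi(t)$, with $\chi=\vartheta^2/\sinh^2\vartheta$ and $\vartheta=\pi k_BTt/\hbar$. We need only that $0\le w\le6t$ and $w=6t+O(t^3)$.

Since $w\ge0$, the argument leading to Eq. (4) shows that $F$ is a positive superposition of Gaussians in $\Delta B$. The same holds for its Fourier transform, so the mean power spectrum has no peak at a nonzero frequency. Our third result is the tail of $F$:

$$
\boxed{\;F(\Delta B)=\frac{e}{2L^2}\Big(\sum_jG_j\Big)\frac{\ln\Delta B}{\Delta B}+O\Big(\frac1{\Delta B}\Big)\;} \tag{18}
$$

The unit of field inside the logarithm affects only the remainder. By Eq. (7), $\sum_jG_j$ is the high-field slope of the averaged conductance against $\ln B$. The number of shells, their radii and $L_\phi$ thus drop out of the relation between the two effects.

To derive Eq. (18), note that by Eqs. (12) and (15) we may replace $w$ by $6t$ and $W$ by $W_-$, at a cost $O(1/\Delta B)$. Each shell then contributes

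$$
3\Big(\frac{2e^2}h\Big)^2\Big(\frac{R_j}L\Big)^3\int_0^\infty dt\,e^{-\gamma t}p_b(t),\qquad b=\frac{e\,\Delta B\,R_j^2}\hbar ,
$$

in the reduced time of that shell. The ranges $t<1/b$ and $t>1$ give $O(1/b)$. Between them, Eqs. (11) and (12) allow us to replace $e^{-\gamma t}p_b$ by $\hat p_b$ with the same accuracy.

Subtracting Eq. (13) from its limit $v\to\infty$ gives $f=e^{-v}/\sqrt{\pi u}+O(u^{-3/2})$. The remainder again integrates to $O(1/b)$. For the main term we use

$$
\int_{1/b}^1\frac{dt}t\,e^{-b^2Qt^3/4}=\tfrac13\ln b+O(1+|\ln Q|).
$$

The average of $m_2^{-1/2}|\ln Q|$ is finite, and Eq. (9) gives $\mathbb E\,(\pi m_2)^{-1/2}=\pi/2$. Hence

$$
\int_0^\infty dt\,e^{-\gamma t}p_b(t)=\frac\pi6\,\frac{\ln b}b+O\Big(\frac1b\Big), \tag{19}
$$

and summation over the shells gives Eq. (18).

The local approximation amounts to setting $Q=0$. It removes the factor $\frac13$ and so triples the tail. A flat sheet would give a tail $1/\Delta B$, and an effective rate proportional to $\Delta B^2$ would give $1/\Delta B^3$ in the absence of thermal smearing. The logarithm in Eq. (19) is related to the one in the Weyl law of the Martinet operator [19].

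We conclude that the curvature of a diffusive multiwalled nanotube remains visible in its interference corrections even when the magnetic length is much smaller than the radius. It adds a temperature-independent term $B^{-1/3}$ to the weak localization and a logarithm to the tail of the fluctuation correlation. At every field the magnetoconductance obeys Eq. (4), whatever the tunneling and the Nyquist noise. These statements are derived within the diffusive theory at leading order in the inverse conductance and have not been compared with data here. The asymptotic laws are best tested in wide, strongly disordered tubes, where the magnetic length can lie well between the mean free path and the radius.

---

[1] S. Iijima, Nature **354**, 56 (1991).

[2] L. Langer *et al.*, Phys. Rev. Lett. **76**, 479 (1996); cond-mat/9512106.

[3] C. Schönenberger *et al.*, Appl. Phys. A **69**, 283 (1999); cond-mat/9905144.

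[4] B. Stojetz *et al.*, Phys. Rev. Lett. **94**, 186802 (2005); cond-mat/0410764.

[5] B. Bourlon *et al.*, Phys. Rev. Lett. **93**, 176806 (2004); cond-mat/0407672.

[6] P. Wenk and S. Kettemann, Phys. Rev. B **81**, 125309 (2010); arXiv:0907.1819.

[7] M. Kammermeier, P. Wenk, J. Schliemann, S. Heedt and T. Schäpers, Phys. Rev. B **93**, 205306 (2016); arXiv:1603.02495.

[8] A. S. Mel'nikov, S. V. Mironov and S. V. Sharov, Phys. Rev. B **81**, 115308 (2010); arXiv:0911.2083.

[9] S. Hikami, A. I. Larkin and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).

[10] C. Texier, P. Delplace and G. Montambaux, Phys. Rev. B **80**, 205413 (2009); arXiv:0907.3133.

[11] B. L. Altshuler, A. G. Aronov and D. E. Khmelnitsky, J. Phys. C **15**, 7367 (1982).

[12] E. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007), Chaps. 7 and 11.

[13] H. Leschke, R. Ruder and S. Warzel, J. Phys. A **35**, 5701 (2002); quant-ph/0204042.

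[14] A. Eskenazis, P. Nayar and T. Tkocz, Ann. Probab. **46**, 2908 (2018). For Gaussian mixtures of path measures, see C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020).

[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chaps. 1 and 3.

[16] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[17] R. Montgomery, Commun. Math. Phys. **168**, 651 (1995).

[18] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986); P. A. Lee, A. D. Stone and H. Fukuyama, Phys. Rev. B **35**, 1039 (1987).

[19] Y. Colin de Verdière, L. Hillairet and E. Trélat, arXiv:2212.02920.
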